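\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sg}{\Sigma}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Making Any Surface Totally Geodesic\\ in a Link Complement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sg$ be a closed orientable surface of genus $g\ge 2$, embedded in any way in any closed orientable 3-manifold $M$. We show that removing a suitable link of at most $6g$ components makes $M$ hyperbolic and $\Sg$ totally geodesic. The induced metric can be taken arbitrarily close to any given hyperbolic metric, and the collar of $\Sg$ arbitrarily wide. As a consequence, we determine which closed orientable surfaces in $M$ are totally umbilic in some link complement, and with which mean curvatures. We also prove a version for Seifert surfaces, and we find an obstruction in $K_2$ that constrains the exact realization of metrics in the 3-sphere.
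\end{abstract}

\section{Introduction.}

Thurston's hyperbolization theorem turns the hyperbolicity of a link complement into a question of topology, and Myers~\cite{My} used it to find hyperbolic knots in every closed orientable 3-manifold. Controlling the resulting geometry is harder. By Mostow--Prasad rigidity, once the link is chosen there are no parameters left to adjust. Totally geodesic surfaces illustrate the difficulty: for a closed surface of genus $g$, being totally geodesic is a condition of codimension $6g-6$ on the holonomy, and it has to hold exactly.

Menasco and Reid~\cite{MR} found an eight-component link in $S^3$ whose complement contains a closed embedded totally geodesic surface. Leininger~\cite{Le} gave two-component examples in every even genus. DeBlois, Gharagozlou and Hoffman~\cite{DGH} found four knots with this property, disproving a conjecture from~\cite{MR}. Totally geodesic spanning surfaces have been constructed in~\cite{AS,Sh}. In another direction, Fujii and Soma~\cite{FS} proved that the geodesic boundaries of compact hyperbolic 3-manifolds are dense in moduli space, with no restriction on the 3-manifold.

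In~\cite{AMR1}, Adams, Meeks and Ramos introduced the chain move and the switch move, which alter a link and keep its complement hyperbolic. They used these moves in~\cite{AMR2} to prove that every surface of finite negative Euler characteristic is totally umbilic, with any given mean curvature $H\in[0,1)$, in \emph{some} hyperbolic 3-manifold of finite volume. That theorem prescribes the topological type of the surface. The ambient manifold, the position of the surface in it, and the induced metric are whatever the construction produces.

For orientable surfaces, we show that the first two of these can be prescribed freely, and the third up to an arbitrarily small error. Our main result is the \emph{Geodesic Surface Theorem} (Theorem~\ref{main}). It starts with a closed orientable 3-manifold $M$, an embedded closed orientable surface $\Sg\subset M$ of genus $g\ge2$, and a hyperbolic metric $h$ on $\Sg$. It produces a hyperbolic link $L\subset M\setminus\Sg$ in whose complement $\Sg$ is totally geodesic, has induced metric as close to $h$ as we like, and has a collar as wide as we like. The link has at most $6g$ components, whatever the manifold, the embedding, the error and the width. The surface may be knotted, compressible or separating in $M$.

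\begin{example}
Take $M=S^3$. Every closed surface of genus $g\ge2$ in $S^3$, however it is knotted, is totally geodesic in the complement of a hyperbolic link with at most $6g$ components. The metrics that arise on this one embedded surface are dense in its Teichm\"uller space. For each $H\in(0,1)$, the same surface is totally umbilic with mean curvature $H$ in the complement of such a link.
\end{example}

Two consequences follow. The \emph{Umbilic Classification Theorem} (Theorem~\ref{umbilic}) lists all pairs $(\Sg,H)$, with $\Sg$ a closed orientable surface of any genus in a given $M$, such that $\Sg$ is totally umbilic with mean curvature $H$ in some link complement in $M$. The \emph{Seifert Surface Theorem} (Theorem~\ref{seifert}) says that any Seifert surface of negative Euler characteristic becomes totally geodesic, with nearly prescribed metric, after a bounded number of components are added to its boundary link.

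The proof treats exactness and approximation separately. Exactness comes from a reflection that is defined only near $\Sg$. A layer of thrice-punctured spheres, which are rigid, shields the symmetric region from the rest of $M$. Cutting and pasting along such spheres goes back to Adams~\cite{Ad}, and Leininger~\cite{Le} used it to change a link without disturbing a geodesic surface. Approximation comes from a fine mesh of link components built from a circle packing, following Brooks~\cite{Br} and Fuchs, Purcell and Stewart~\cite{FPS}.

These two devices do not fit together isometrically. The mesh comes with a second copy of the surface, whose metric differs from the one on the shield. We bound the mismatch with Thurston's Bounded Image Theorem, and we show that it has almost no effect on $\Sg$ using the inflexibility theorem of Brock and Bromberg~\cite{BB2}. The principle that wide collars damp such effects is due to Kent~\cite{Ke} and Kent and Minsky~\cite{KM}. Lastly, we remove all but two components of the mesh by twisting, as in~\cite{PS,FPS}.

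We should say what is not proved. We do not claim that $6g$ is optimal. Also, the error in the metric cannot be removed, since only countably many metrics occur, and we have not determined which ones do. We prove only that this last problem has an arithmetic side. There are closed surfaces of any fixed genus, with holonomy in $\mathrm{PSL}_2(\Q)$, that force any link in $S^3$ containing them to have a trace field of arbitrarily large degree (Theorem~A).

The paper is arranged as follows. Section~\ref{secprelim} fixes terminology and states the results we quote. Section~\ref{secmain} proves the Geodesic Surface Theorem. Sections~\ref{secumbilic} and~\ref{secseifert} deduce the Umbilic Classification Theorem and the Seifert Surface Theorem. The arithmetic obstruction uses different tools and is placed in the appendix.

\section{Preliminaries.}\label{secprelim}

All manifolds are orientable, and they are connected unless we say otherwise. We do not distinguish between the complement of a link and its compact exterior when no confusion can result. The Teichm\"uller space of a surface $S$ is denoted by $\cT(S)$.

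\begin{definition}\
\begin{enumerate}
\item A compact 3-manifold $W$ with nonempty boundary is \emph{simple} if it is irreducible and boundary-irreducible and contains no essential annulus or torus.
\item Suppose $\partial W$ has a component of genus at least two and no spheres. Let $C$ be a union, possibly empty, of disjoint, essential, pairwise non-parallel simple closed curves in the non-toral components of $\partial W$. A \emph{geodesic structure} on $(W,C)$ is a complete hyperbolic metric of finite volume with totally geodesic boundary on the manifold obtained from $W$ by deleting $C$ and the boundary tori.
\item The \emph{width} of a closed embedded totally geodesic surface in a complete hyperbolic 3-manifold is half the least distance between two of its distinct lifts to $\HH$. If the width exceeds $t$, then the $t$-neighborhood of the surface is an embedded product.
\end{enumerate}
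\end{definition}

\begin{theorem}[Myers~\cite{My}]\label{myers}
Every compact 3-manifold whose boundary contains no sphere contains a knot with simple exterior.
\end{theorem}

\begin{theorem}[Thurston, see~\cite{Mo}]\label{thurston}
Let $W$ and $C$ be as above. If $W$ is simple, then $(W,C)$ has a geodesic structure. Conversely, if $(W,\emptyset)$ has a geodesic structure, then $W$ is simple.
\end{theorem}

We also use the standard fact that two simple manifolds glued along a boundary component of genus at least two form a simple manifold. The next lemma is the gluing principle of~\cite{Ad}.

\begin{lemma}\label{pants}
Suppose manifolds with geodesic structures are glued by homeomorphisms along some boundary components, all of which are thrice-punctured spheres. Then the result has a geodesic structure, or a complete hyperbolic metric of finite volume if no boundary remains. This metric restricts to the given metrics on the pieces.
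\end{lemma}

\begin{proof}
A homeomorphism between hyperbolic thrice-punctured spheres is isotopic to an isometry, so we may glue by isometries. A cross-section of a rank-one cusp of a piece is a flat annulus with geodesic boundary, so its two boundary horocycles have the same length. Choose all these cross-sections so that this length is one fixed small number. They then match under the gluing, and hence the glued metric is complete.
\end{proof}

A \emph{circle packing} of a closed hyperbolic surface is a finite family of round disks with disjoint interiors whose tangency graph, drawn with geodesic edges between the centers, triangulates the surface.

\begin{theorem}[Brooks~\cite{Br}, see also~\cite{BS}]\label{brooks}
Let $\Sg$ be a closed surface of genus at least two, let $h\in\cT(\Sg)$, and let $\delta>0$. There is a metric within $\delta$ of $h$ that carries a circle packing with all radii less than $\delta$.
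\end{theorem}

The bound on the radii is contained in Brooks's proof, which starts from any configuration of circles with triangular and quadrilateral gaps and perturbs it arbitrarily slightly. This is spelled out for Kleinian groups in~\cite[Section~2]{FPS}. The group stays Fuchsian when the configuration and the perturbation are chosen symmetric in the limit circle.

Now let $W$ be simple, and let $\partial_0W\ne\emptyset$ be its non-toral boundary. The geometrically finite structures on the interior of $W$ with no rank-one cusps are quasiconformal deformations of one another, and they are parametrized by their conformal boundaries in $\cT(\partial_0W)$; see~\cite{Ma}. In such a structure, each component of $\partial_0W$ gives a quasi-Fuchsian subgroup. One of the two domains of this subgroup covers a component of the conformal boundary. The \emph{skinning map} $\sigma_W$ records the conformal structures that come from the other domains.

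\begin{theorem}[Thurston's Bounded Image Theorem, see~\cite{Ke}]\label{bounded}
If $W$ is simple, then the image of $\sigma_W$ is relatively compact in Teichm\"uller space.
\end{theorem}

\begin{theorem}[Brock--Bromberg~\cite{BB2}]\label{inflex}
Let $N$ be a complete hyperbolic 3-manifold with finitely generated fundamental group and no rank-one cusps. Let $N'$ be a $K$-quasiconformal deformation of $N$, and let $\eta>0$. Then the deformation is realized by a $K^{3/2}$-bi-Lipschitz diffeomorphism $\Phi\colon N\to N'$ with the following property. At each point $x$ in the $\eta$-thick part of the convex core $C(N)$, the pointwise bi-Lipschitz constant satisfies
\[
\log\operatorname{bilip}(\Phi,x)\le c_1e^{-c_2\,d(x,\partial C(N))},
\]
where $c_1,c_2>0$ depend only on $K$, $\eta$ and the area of $\partial C(N)$.
\end{theorem}

We will need Thurston's Dehn filling theorem~\cite{Th1} in the following form. If some cusps of a finite-volume hyperbolic 3-manifold are filled along slopes whose lengths tend to infinity, then the filled manifolds are eventually hyperbolic, and their holonomies converge to the original one both algebraically and geometrically.

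We end this section with a remark that will be used twice. Put $\pi=\pi_1(\Sg)$ and fix $o\in\HH$. Suppose $\Sg$ is embedded and totally geodesic in each of the manifolds $\HH/\Gamma_n$, and that its holonomies $\rho_n\colon\pi\to\Gamma_n$ converge to a Fuchsian representation $\rho$. The invariant planes $\Pi_n$ then converge, and the groups $\rho_n(\pi)$ act on them with quotients of bounded diameter. Multiplying on both sides by elements of $\rho_n(\pi)$ therefore gives the following.

\begin{lemma}\label{narrow}
In this situation, suppose that $\Sg$ has width at most $T$ in $\HH/\Gamma_n$ for every $n$. Then there are $\gamma_n\in\Gamma_n\setminus\rho_n(\pi)$ and $x_n\in\Pi_n$ such that $d(x_n,\gamma_n\Pi_n)\le 2T$ and both $d(o,x_n)$ and $d(o,\gamma_no)$ are bounded.
\end{lemma}

\section{The Geodesic Surface Theorem}\label{secmain}

\begin{theorem}[Geodesic Surface Theorem]\label{main}
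Let $M$ be a closed orientable 3-manifold, and let $\Sg\subset M$ be an embedded closed orientable surface of genus $g\ge2$. Let $h\in\cT(\Sg)$ and $\ve,T>0$. Then there are a link $L\subset M\setminus\Sg$ with at most $6g$ components and a complete hyperbolic metric of finite volume on $M\setminus L$ such that:
\begin{enumerate}
\item $\Sg$ is totally geodesic;
\item the metric induced on $\Sg$ is within $\ve$ of $h$ in $\cT(\Sg)$;
\item $\Sg$ has width greater than $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify a neighborhood of $\Sg$ with $\Sg\times[-3,3]$, so that $\Sg=\Sg\times\{0\}$. Let $r(x,t)=(x,-t)$ be the reflection of this neighborhood. We first choose the part of the link that does not depend on $h$, $\ve$ or $T$.

Let $P\subset\Sg\times\{3\}$ be the $3g-3$ curves of a pants decomposition. By Theorem~\ref{myers}, there is a knot $J\subset\Sg\times(2,3)$ such that
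\[
W=(\Sg\times[2,3])\setminus J
\]
is simple. The manifold $M\setminus(\Sg\times(-3,3))$ has one or two components. In each of them choose a knot with simple exterior. Let $J'$ be the union of these knots, and let $Z$ be the union of their exteriors. Set
\[
L_0=J\cup r(J)\cup P\cup r(P)\cup J',\qquad
O=M\setminus\big((\Sg\times(-2,2))\cup L_0\big).
\]
The link $L_0$ has at most $2+2(3g-3)+2=6g-2$ components.

By Theorem~\ref{thurston}, the pairs $(W,P)$, $(r(W),r(P))$ and $(Z,P\cup r(P))$ have geodesic structures. The manifold $O$ is their union along thrice-punctured spheres. By Lemma~\ref{pants}, it has a geodesic structure with boundary $\Sg\times\{\pm2\}$ and no rank-one cusps. Hence each component of $O$ is simple.

Next we construct the mesh.

\begin{claim}\label{mesh}
There are metrics $h_n\to h$, numbers $w_n\to\infty$ and links $E_n\cup K_n$ in $\Sg\times(0,2)$ with the following properties.
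\begin{enumerate}
\item[(a)] $K_n$ is a knot, and the components of $E_n$ bound pairwise disjoint disks in $\Sg\times(0,2)$.
\item[(b)] $X_n=(\Sg\times[0,2])\setminus(E_n\cup K_n)$ has a geodesic structure that induces $h_n$ on both boundary components.
\item[(c)] The $w_n$-neighborhood of $\Sg\times\{0\}$ in $X_n$ is an embedded collar disjoint from $\Sg\times\{2\}$.
\end{enumerate}
\end{claim}

\begin{proof}
By Theorem~\ref{brooks}, there is a metric $h_n$ within $1/n$ of $h$ that carries a circle packing with radii less than $1/n$. Call the disks of the packing \emph{white}. Call the disks inscribed in the triangles of the associated triangulation \emph{black}; these also have radii less than $1/n$. Each black circle passes through three points of tangency and is orthogonal there to the three white circles involved. Disks of the same color have disjoint interiors, and a black disk overlaps only these three white disks. Together the closed disks cover $\Sg$.

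Let the Fuchsian group of $h_n$ act on $\HH$ with invariant plane $\Pi$. Let $\Omega$ be one of the two disks at infinity bounded by $\partial\Pi$. Orthogonal projection identifies $\Omega$ with $\Pi$ and preserves round disks, so the white and black disks lift to round disks in $\Omega$. From the closed half-space between $\Pi$ and $\Omega$, delete the open half-spaces bounded at infinity by these disks. Let $R$ be the quotient of what remains.

The manifold $R$ has finite volume, and it is homeomorphic to $\Sg\times[0,1]$ with the points of tangency removed from $\Sg\times\{1\}$. Its lower boundary is totally geodesic with metric $h_n$. Its upper boundary consists of white ideal polygons and black ideal triangles, which alternate and meet at right angles. The half-space over a disk of radius $s$ lies at distance $d$ from $\Pi$, where $\sinh d\,\sinh s=1$. Thus, if $w_n$ is defined by $\sinh w_n\sinh(1/n)=1$, then $R$ contains an embedded collar of width $w_n$ about its lower boundary.

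Double $R$ along its white faces. Let $G\subset\Sg\times\{1\}$ be the trivalent graph dual to the triangulation, and let $U$ be a regular neighborhood of $G$. Let $E_n\subset\partial U$ consist of one meridian for each edge of $G$. The double is a geodesic structure on the pair
\[
\big((\Sg\times[0,2])\setminus\operatorname{int}U,\;E_n\big).
\]
Its boundary consists of two copies of $(\Sg,h_n)$ and the doubles of the black triangles. The latter are the thrice-punctured spheres that make up $\partial U\setminus E_n$.

Choose a knot $K_n$ in the handlebody $U$ with simple exterior. By Theorem~\ref{thurston}, the pair $(U\setminus K_n,E_n)$ has a geodesic structure. Gluing it in by Lemma~\ref{pants} gives (b), and (c) holds because the collar lies in $R$. The meridian disks of $U$ give (a).
\end{proof}

Let
\[
Y_n=M\setminus\big(L_0\cup E_n\cup K_n\cup r(E_n\cup K_n)\big).
\]

\begin{claim}\label{exact}
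$Y_n$ has a complete hyperbolic metric of finite volume in which $\Sg$ is totally geodesic.
\end{claim}

\begin{proof}
Both $X_n$ and $W$ are simple, so their union $V_n$ along $\Sg\times\{2\}$ is simple. Give $(V_n,P)$ a geodesic structure, and give $r(V_n)$ the mirror image of that structure. These two metrics agree along $\Sg$. They define a geodesic structure on $V_n\cup r(V_n)$ in which $\Sg$ is totally geodesic and whose boundary consists of thrice-punctured spheres. Now attach $Z$ using Lemma~\ref{pants}.
\end{proof}

Write $Y_n=\HH/\Gamma_n$, and let $h_n'$ be the metric that $Y_n$ induces on $\Sg$. The metric of $Y_n$ need not restrict to the metric on $X_n$ from Claim~\ref{mesh}, so $h'_n$ need not equal $h_n$. The next three claims compare the two.

Let $D_n=X_n\cup r(X_n)$, so that $Y_n=D_n\cup O$. Doubling the metric of Claim~\ref{mesh} across $\Sg$ gives a geodesic structure on $D_n$. With this structure, $D_n$ is the convex core of a complete manifold $\HH/G_n$ that has no rank-one cusps. On the other hand, the inclusion $D_n\subset Y_n$ gives a subgroup $G_n'\subset\Gamma_n$ isomorphic to $G_n$.

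\begin{claim}\label{qc}
There is a constant $K$, independent of $n$, such that $G_n'$ is a $K$-quasiconformal deformation of $G_n$.
\end{claim}

\begin{proof}
The surfaces $\Sg\times\{\pm2\}$ cut $Y_n$ into simple pieces. So they have no accidental parabolics and are not virtual fibers, and hence they are quasi-Fuchsian. The covers of $Y_n$ corresponding to $D_n$ and to the components of $O$ are therefore geometrically finite, with no rank-one cusps. In particular, $G'_n$ is a quasiconformal deformation of $G_n$.

Consider the quasi-Fuchsian group of one of the surfaces $\Sg\times\{\pm2\}$. Of its two domains, the one on the side of $O$ is a component of the domain of discontinuity of $G_n'$. It is also the domain recorded by the skinning map of the adjacent component of $O$. Thus the conformal boundary of $G'_n$ lies in the image of the skinning map of $O$. Since $O$ does not depend on $n$, Theorem~\ref{bounded} shows that these conformal boundaries stay in a compact set.

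Both components of the conformal boundary of $G_n$ have the conformal structure of $h_n$, and $h_n\to h$. Hence the Teichm\"uller distance between the conformal boundaries of $G_n$ and $G_n'$ is bounded, which proves the claim.
\end{proof}

Let $\rho_n\colon\pi\to G_n$ and $\rho_n'\colon\pi\to G_n'$ be the holonomies of $\Sg$. They are Fuchsian, with metrics $h_n$ and $h_n'$. Conjugate $G_n$ so that every $\rho_n$ preserves one plane $\Pi$ and $\rho_n$ converges to a holonomy $\rho$ of $h$. Fix $o\in\Pi$. By Claim~\ref{mesh}(c):
\begin{equation}\label{deep}
\begin{array}{l}
\text{the ball $B(o,w_n)$ lies in the convex hull of the limit set of $G_n$, and}\\
\text{$d(o,\delta o)\ge 2w_n$ for every $\delta\in G_n\setminus\rho_n(\pi)$.}
\end{array}
\end{equation}

\begin{claim}\label{converge}
After passing to a subsequence and conjugating the groups $\Gamma_n$, we have $\rho_n'\to\rho$. In particular, $h'_n\to h$.
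\end{claim}

\begin{proof}
The systoles of the metrics $h_n$ are bounded below. So there is an $\eta>0$ such that, for large $n$, the $(w_n/2)$-neighborhood of $\Sg$ lies in the $\eta$-thick part of $\HH/G_n$. This neighborhood is at distance at least $w_n/2$ from $\partial D_n$, and $\partial D_n$ has area $8\pi(g-1)$.

Apply Theorem~\ref{inflex}, with $K$ as in Claim~\ref{qc}, and lift the resulting maps to $\HH$. We obtain $K^{3/2}$-bi-Lipschitz diffeomorphisms $\Phi_n\colon\HH\to\HH$ that conjugate $G_n$ to $G_n'$ and $\rho_n$ to $\rho_n'$. Their pointwise bi-Lipschitz constants tend to $1$ uniformly on $B(o,w_n/2)$.

Conjugate $\Gamma_n$ so that $\Phi_n(o)=o$. By the Arzel\`a--Ascoli theorem, a subsequence of the maps $\Phi_n$ converges uniformly on compact sets, and the limit is an isometry. After one more conjugation, the limit is the identity. Then $\rho'_n(a)=\Phi_n\rho_n(a)\Phi_n^{-1}\to\rho(a)$ for every $a\in\pi$.
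\end{proof}

\begin{claim}\label{wide}
Along this subsequence, the width of $\Sg$ in $Y_n$ tends to infinity.
\end{claim}

\begin{proof}
Suppose not. By Lemma~\ref{narrow}, along a further subsequence there are elements $\gamma_n\in\Gamma_n\setminus\rho_n'(\pi)$ with $d(o,\gamma_no)$ bounded. We may assume that either all the $\gamma_n$ lie in $G'_n$ or none of them does.

In the first case, $\delta_n=\Phi_n^{-1}\gamma_n\Phi_n$ lies in $G_n\setminus\rho_n(\pi)$. Since $\Phi_n$ is $K^{3/2}$-bi-Lipschitz and fixes $o$, the distance $d(o,\delta_no)$ is bounded. This contradicts~\eqref{deep}.

In the second case, let $\Pi_n'$ be the invariant plane of $\rho'_n$. Let $\wt D_n$ be the component of the preimage of $D_n\subset Y_n$ that contains $\Pi'_n$. Its stabilizer is $G_n'$, so the plane $\gamma_n\Pi'_n\subset\gamma_n\wt D_n$ is disjoint from $\wt D_n$. Since $\wt D_n$ is connected and $G'_n$-invariant, the limit set of $G'_n$ misses one of the two open disks at infinity bounded by $\gamma_n\Pi_n'$. This plane passes within a bounded distance of $o$, so the visual radius of that disk, seen from $o$, is bounded below.

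The maps $\Phi_n$ fix $o$ and are uniformly bi-Lipschitz, so their extensions to the sphere at infinity are equicontinuous. These extensions carry the limit set of $G_n$ onto that of $G_n'$. Hence the limit set of $G_n$ also misses a round disk whose visual radius is bounded below. The open half-space over this disk lies outside the convex hull and comes within a bounded distance of $o$. This again contradicts~\eqref{deep}.
\end{proof}

By Claims~\ref{converge} and~\ref{wide}, we can now fix $n$ so that $h_n'$ is at distance less than $\ve$ from $h$ and $\Sg$ has width greater than $T$ in $Y_n$. It remains to remove $E_n\cup r(E_n)$, whose number of components depends on $n$.

For an integer $m$, perform $1/m$-surgery on each component of $E_n$, and perform the mirror image surgeries on $r(E_n)$. By Claim~\ref{mesh}(a), the surgeries on $E_n$ amount to twisting along disjoint disks in $\Sg\times(0,2)$. They return $\Sg\times[0,2]$, with its boundary unchanged, and they turn $K_n$ into a knot $K(m)$. So the filled manifold is $M\setminus L(m)$, where
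\[
L(m)=L_0\cup K(m)\cup r(K(m))
\]
has at most $6g$ components.

\begin{claim}\label{fill}
For all large $m$, the link $L=L(m)$ satisfies the conclusions of the theorem.
\end{claim}

\begin{proof}
Let $X(m)=(\Sg\times[0,2])\setminus K(m)$. The double of $X(m)$ along $\Sg\times\{0,2\}$ is obtained from the double of $X_n$ by Dehn filling along slopes whose lengths tend to infinity. So it is hyperbolic for large $m$, and then $X(m)$ is simple. It follows that $V=X(m)\cup W$ is simple. The proof of Claim~\ref{exact} now gives a complete hyperbolic metric of finite volume on $M\setminus L(m)$ in which $\Sg$ is totally geodesic. This is conclusion~1.

Write $M\setminus L(m)=\HH/\Gamma(m)$, and let $\theta_m\colon\pi\to\Gamma(m)$ be the holonomy of $\Sg$. By Mostow--Prasad rigidity and the Dehn filling theorem, we may assume that $\theta_m\to\rho'_n$ and that $\Gamma(m)\to\Gamma_n$ geometrically as $m\to\infty$. The first convergence gives conclusion~2 for large $m$.

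Suppose that conclusion~3 fails for infinitely many $m$, and take elements $\gamma_m\in\Gamma(m)\setminus\theta_m(\pi)$ as in Lemma~\ref{narrow}. A subsequence converges to some $\gamma\in\Gamma_n$ with $d(\Pi'_n,\gamma\Pi'_n)\le2T$. Since $\Sg$ has width greater than $T$ in $Y_n$, we have $\gamma=\rho_n'(a)$ for some $a\in\pi$. Then $\theta_m(a)^{-1}\gamma_m$ is a sequence of nontrivial elements of $\Gamma(m)$ that tends to the identity. Their powers accumulate on a nontrivial one-parameter subgroup. This is impossible, because the geometric limit $\Gamma_n$ is discrete.
\end{proof}

This completes the proof of Theorem~\ref{main}.
\end{proof}

\section{The Umbilic Classification Theorem}\label{secumbilic}

Let $\Sg$ be an embedded closed orientable surface in a closed orientable 3-manifold $M$, and let $H\ge0$. We call the pair $(\Sg,H)$ \emph{realizable in $M$} if there are a link $L\subset M\setminus\Sg$ and a complete hyperbolic metric of finite volume on $M\setminus L$ in which $\Sg$ is totally umbilic with mean curvature $H$.

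\begin{theorem}[Umbilic Classification Theorem]\label{umbilic}
The pair $(\Sg,H)$ is realizable in $M$ if and only if one of the following holds:
\begin{enumerate}
\item $\Sg$ has genus $g\ge2$ and $H<1$;
\item $\Sg$ is a torus that bounds a solid torus in $M$, and $H=1$;
\item $\Sg$ is a sphere that bounds a ball in $M$, and $H>1$.
\end{enumerate}
In the first case, the link can be chosen with at most $6g$ components, and the conformal structure of $\Sg$ can be chosen in any given nonempty open subset of $\cT(\Sg)$.
\end{theorem}

\begin{proof}
Necessity follows from~\cite[Theorem~1.1]{AMR2}. By that theorem, a closed orientable totally umbilic surface embedded in a hyperbolic 3-manifold of finite volume is of one of three kinds. It has negative Euler characteristic and $H<1$, or it is a cusp cross-section and $H=1$, or it is a geodesic sphere and $H>1$. A cusp cross-section of $M\setminus L$ bounds a solid torus in $M$, and an embedded geodesic sphere bounds a ball.

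For sufficiency, it is enough to realize a surface isotopic to $\Sg$ in $M$, since an ambient isotopy can be used to transport the link and the metric.

In the first case, write $H=\tanh t$ and apply Theorem~\ref{main} with $T>t$. The surface at distance $t$ on one side of $\Sg$ is embedded, isotopic to $\Sg$, and totally umbilic with mean curvature $H$. Its metric is $\cosh^2t$ times that of $\Sg$, so it has the same conformal structure.

In the second case, let $L$ consist of the core of the solid torus together with a knot that has simple exterior in the complementary manifold. Then $L$ is hyperbolic, and $\Sg$ is isotopic to a cusp cross-section.

In the third case, write $H=\coth s$. Choose a closed hyperbolic surface with injectivity radius greater than $s$, and embed its underlying surface in $M$. Apply Theorem~\ref{main} with $T>s$ and $\ve$ small. The resulting link complement contains an embedded closed ball of radius $s$, whose boundary is totally umbilic with mean curvature $H$. Any two spheres that bound balls in $M$ are isotopic.
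\end{proof}

\section{The Seifert Surface Theorem}\label{secseifert}

We now turn to surfaces whose boundary lies on the link. Besides Theorem~\ref{main}, we use the Drilling Theorem of Brock and Bromberg~\cite{BB1}. Given $\lambda>1$ and a small $\eta>0$, it provides an $\ell>0$ with the following property. If $C$ is a geodesic link of total length less than $\ell$ in a hyperbolic 3-manifold $Y$ of finite volume, then there is a $\lambda$-bi-Lipschitz embedding, homotopic to the inclusion, from the complement of the $\eta$-Margulis tubes of $C$ into the complete structure on $Y\setminus C$.

\begin{theorem}[Seifert Surface Theorem]\label{seifert}
Let $M$ be a closed orientable 3-manifold, and let $F\subset M$ be an embedded compact orientable surface with $\partial F\neq\emptyset$ and $\chi(F)<0$. Let $h$ be a complete hyperbolic metric of finite area on $\operatorname{int}F$, and let $\ve>0$. Then there is a link $L\subset M\setminus F$ with at most $6-6\chi(F)$ components such that $M\setminus(L\cup\partial F)$ has a complete hyperbolic metric of finite volume in which $\operatorname{int}F$ is totally geodesic, with induced metric within $\ve$ of $h$.
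\end{theorem}

\begin{proof}
Let $\Sg$ be the union of $F$ and a parallel copy of $F$ with the same boundary. This is a closed embedded surface of genus $g=1-\chi(F)\ge2$. The curves of $C=\partial F$ are essential and pairwise non-parallel in $\Sg$.

Using Fenchel--Nielsen coordinates, choose a sequence in $\cT(\Sg)$ along which the length of $C$ tends to zero and the coordinates interior to $F$ are those of $h$. Apply Theorem~\ref{main} to each term of the sequence, with $T=1$ and with errors tending to zero fast enough. We obtain links $L_j$ with at most $6g$ components such that $\Sg$ is totally geodesic of width greater than $1$ in $N_j=M\setminus L_j$. Moreover, the length of $C$ in $N_j$ tends to zero, and the length of each non-peripheral closed curve $\alpha$ in $F$ tends to its $h$-length $\ell_h(\alpha)$.

By construction, $N_j$ is the union of $V$, $r(V)$ and $Z$, where $V$ is the simple manifold from the proof of Claim~\ref{fill}. Theorem~\ref{thurston} gives a geodesic structure on $(V,P\cup C)$. Double this structure along $\Sg\setminus C$, and attach $Z$ by Lemma~\ref{pants}. The result is a complete hyperbolic metric of finite volume on $N_j\setminus C$ in which $\operatorname{int}F$ is totally geodesic. Let $k_j$ be the metric induced on $\operatorname{int}F$.

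Fix a non-peripheral closed curve $\alpha$ in $F$. Its geodesic representative in $N_j$ lies on $\Sg$, has bounded length and does not cross $C$, so it stays in a uniformly thick part of $\Sg$. Since $\Sg$ has width greater than $1$, it also stays in a uniformly thick part of $N_j$. The Drilling Theorem then gives
\[
\limsup_{j\to\infty}\ell_{k_j}(\alpha)\le\ell_h(\alpha).
\]
Applying this to a finite filling system of curves, we see that the metrics $k_j$ stay in a compact subset of $\cT(\operatorname{int}F)$. Any limit $k$ satisfies $\ell_k(\alpha)\le\ell_h(\alpha)$ for all $\alpha$, and this forces $k=h$ by~\cite[Theorem~3.1]{Th2}. So $L=L_j$ has the required properties for large $j$.
\end{proof}

\section*{Appendix: An arithmetic obstruction to exact realization}

A totally geodesic surface in a hyperbolic 3-manifold of finite volume has algebraic traces. The simplest candidates for exact realization are therefore the surfaces with holonomy in $\mathrm{PSL}_2(\Q)$. We show that even these cannot all occur in link complements in $S^3$ with trace fields of bounded degree. We do not decide whether the surfaces constructed below occur at all. The use of tame symbols is modeled on the argument for boundary tori in~\cite{CCGLS}, and~\cite{Mi} is our reference for $K_2$.

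\begin{theoremA}
Fix $g\ge2$. There is a convergent sequence of closed hyperbolic surfaces $S_p$ of genus $g$, indexed by the large primes $p$, with holonomy in $\mathrm{PSL}_2(\Q)$ and with the following property. Suppose that $S_p$ is isometric to an embedded, separating, totally geodesic surface in a hyperbolic link complement with invariant trace field $k$. Then every prime of $k$ above $p$ has ramification index greater than $\log p/(8\log3)$. In particular, $[k:\Q]>\log p/(8\log 3)$.
\end{theoremA}

In $S^3$ every closed embedded surface separates, so that hypothesis is automatic there.

\begin{proof}
Let $k$ be a field, let $\Sg$ be a closed oriented surface, and let $\phi\colon\pi_1(\Sg)\to\mathrm{PGL}_2(k)$ be a homomorphism. Composing with $\Ad\colon\mathrm{PGL}_2\to\mathrm{SL}_3$, we define
\[
c(\phi)=(\Ad\circ\phi)_*[\Sg]\in H_2(\mathrm{SL}(k))=K_2(k).
\]
This class depends only on the conjugacy class of $\phi$. For standard generators $a_i,b_i$ of $\pi_1(\Sg)$, it equals $\prod_i[\wt a_i,\wt b_i]$, up to a universal choice of sign. Here $\wt a_i$ and $\wt b_i$ are lifts of $\Ad\phi(a_i)$ and $\Ad\phi(b_i)$ to the Steinberg group.

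We first construct the surfaces. The matrices
\[
A=\begin{pmatrix}3&0\\0&1/3\end{pmatrix},\qquad
B=\begin{pmatrix}2&1\\1&1\end{pmatrix}
\]
have commutator of trace $-46/9<-2$, so they uniformize a one-holed torus with geodesic boundary. The reflection in the axis of the commutator is represented by the rational matrix $[A,B]-[A,B]^{-1}$. Hence the double of the one-holed torus is a surface of genus two with holonomy in $\mathrm{PSL}_2(\Q)$. Pass to a cyclic cover of degree $g-1$ to which the one-holed torus lifts. We obtain a Fuchsian representation $\phi_0\colon\pi_1(\Sg)\to\mathrm{PSL}_2(\Q)$ in genus $g$, and standard generators with $\phi_0(a_1)=A$.

For a prime $p$, put $u=p/(p+1)$ and $t=\diag(u,u^{-1})$. Define $\phi_p$ by $\phi_p(b_1)=\phi_0(b_1)t$, leaving the other generators unchanged. Since $t$ commutes with $A$, this is a representation. It is a Fenchel--Nielsen twist of $\phi_0$, so it is Fuchsian, and $\phi_p\to\phi_0$ as $p\to\infty$. Let $S_p$ be the corresponding surface.

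The formula for $c$ shows that $c(\phi_p)$ differs from $c(\phi_0)$ by the commutator, or its inverse, of lifts of
\[
\Ad A=\diag(3^2,1,3^{-2})\quad\text{and}\quad\Ad t=\diag(u^2,1,u^{-2}).
\]
By~\cite[Section~8]{Mi}, this commutator is $\{3^2,u^2\}\{3^{-2},u^{-2}\}=\{3,u\}^8$. Let $\partial_p\colon K_2(\Q)\to\mathbb F_p^*$ be the tame symbol. The class $c(\phi_0)$ is a finite product of symbols, so $\partial_pc(\phi_0)=1$ for large $p$. Since $u$ has $p$-adic valuation one, for such $p$ we have
\begin{equation}\label{tame}
\partial_p\,c(\phi_p)=3^{\pm8}.
\end{equation}

Now suppose that $S_p$ is embedded as in the statement. The link complement has cusps, so its holonomy is conjugate into $\mathrm{PGL}_2(k)$; see~\cite{MaR}. The restriction of this holonomy to the surface is conjugate to $\phi_p$ over $\mathbb C$. The conjugating element is unique, so it also lies in $\mathrm{PGL}_2(k)$.

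Because the surface separates, it is homologous in the link exterior to a sum of boundary tori. The holonomy of each of these tori is conjugate into the upper triangular unipotent group. That group lifts to the Steinberg group, so each torus contributes the trivial class. Hence $c(\phi_p)$ has trivial image in $K_2(k)$.

Let $\mathfrak p$ be a prime of $k$ above $p$, with ramification index $e$. On the image of $K_2(\Q)$, the tame symbol at $\mathfrak p$ is the $e$-th power of $\partial_p$. So~\eqref{tame} gives $3^{8e}\equiv1\pmod p$. Therefore $3^{8e}>p$, as claimed.
\end{proof}

\end{document}
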